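\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Khovanov homology and naturality of the contact invariant]{Khovanov homology of open books and naturality of the contact invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\kh{\widetilde{Kh}}
\newcommand\hf{\widehat{HF}}
\newcommand\cf{\widehat{CF}}
\newcommand\zzt{\mathbb{Z}_2}
\newcommand\pt{\widetilde{\psi}}
\newcommand\F{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Baldwin and Plamenevskaya proved that an open book supports a tight contact structure if a distinguished class in its reduced Khovanov homology is non-zero and the spectral sequence to Heegaard Floer homology collapses. We give a short proof of this theorem, and of its companion vanishing criterion, from the surgery exact triangle and the behavior of the contact invariant under a single Dehn twist. The filtration of the surgery complex by the binding, on which the original proof rests, is not used.
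\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this note is to simplify the proof of the tightness criterion of Baldwin and Plamenevskaya \cite{BP}. Fix a compact, connected, oriented surface $S$ with any positive number of boundary components, and a word
$$\phi=D_{\gamma_1}^{\epsilon_1}\cdots D_{\gamma_n}^{\epsilon_n},\qquad \epsilon_j=\pm1.$$
Here $D_\gamma$ is the right-handed Dehn twist around $\gamma$, and the $\gamma_j$ are homotopically non-trivial simple closed curves in $S$, possibly separating or boundary-parallel. We write $(M_{S,\phi},\xi_{S,\phi})$ for the contact manifold supported by the open book $(S,\phi)$, and $c(S,\phi)\in\hf(-M_{S,\phi})$ for its contact invariant \cite{OScontact}. All homology groups have $\zzt$ coefficients.

The word $\phi$ gives rise to a filtered complex $C(S,\phi)$ with homology $\hf(-M_{S,\phi})$. The $E^2$ term of its spectral sequence is the reduced Khovanov homology $\kh(S,\phi)$. The $E^1$ term contains a distinguished cycle $\pt(S,\phi)$ in homological grading $0$, whose class in $\kh(S,\phi)$ is denoted by $\psi(S,\phi)$. These definitions are recalled in Section \ref{sec:complex}. For branched double covers of transverse braids, $\psi$ is Plamenevskaya's invariant \cite{P1}. The main theorem of \cite{BP} is as follows.

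\begin{theorem}[{\cite[Theorem 1.1]{BP}}]
\label{thm:tight}
Suppose that $\psi(S,\phi)\neq0$ and that the spectral sequence of $C(S,\phi)$ collapses at $E^2$. Then $c(S,\phi)\neq0$. In particular, $\xi_{S,\phi}$ is tight.
\end{theorem}

We deduce it from the next statement, which requires no collapsing hypothesis.

\begin{theorem}
\label{thm:cycle}
There is an isomorphism $\hf(-M_{S,\phi})\to H_*(C(S,\phi))$ taking $c(S,\phi)$ to the class of a cycle $z$ such that $z$ is supported in non-negative homological gradings, and the part of $z$ in grading $0$ represents $\pt(S,\phi)$ in $E^1$.
\end{theorem}

The criterion used in \cite{BP} to obstruct fillability follows in the same way.

\begin{proposition}[{\cite[Proposition 1.4]{BP}}]
\label{prop:vanishing}
Suppose that $\psi(S,\phi)=0$ and that $\kh(S,\phi)$ vanishes in all positive homological gradings. Then $c(S,\phi)=0$.
\end{proposition}

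The proof in \cite{BP} follows an idea of Roberts \cite{R1}, as do the treatments of branched double covers in \cite{P3,Bal}. One first makes the binding connected, which requires the invariance of $\kh$ and $\psi$ under positive stabilization. The binding then induces a second filtration of $C(S,\phi)$. Its lowest level is found from the knot Floer homology of the binding in every resolution, and is related to $c(S,\phi)$ by Roberts' filtered version of the link surgeries theorem. Finally, the two filtrations are compared by cancellation in a bi-filtered complex.

We use none of these steps. Let $\phi_+$ be the word obtained from $\phi$ by erasing its left-handed twists. One passes from $\phi_+$ to $\phi$ by inserting left-handed twists, and from $\phi_+$ to the empty word by erasing right-handed twists. Both operations give cobordism maps which preserve the contact invariant. So we start with a cycle representing $c(S,\phi_+)$ and push it in both directions. At one end it becomes $c(S,\phi)$, and at the other it becomes the cycle $z$.

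The results we quote all come from two papers of Ozsv\'ath and Szab\'o \cite{OScontact,OSdouble}. The only substantial one not already needed to define the objects in Theorem \ref{thm:tight} is the naturality of $c$ under one Dehn twist. The closest precedent for our approach is the work of Plamenevskaya \cite{P2}, who compared $\psi$ and $c$ using exact triangles and naturality under Legendrian surgery. She conjectured that, for alternating links, $\psi$ is the image of $c$ in the associated graded group of $\hf$, and proved this for alternating braid diagrams. Resolving one link component at a time by mapping cones is the method of \cite[Section 4]{OSdouble}, and the freedom to rotate each surgery triad separately is explicit in \cite[Section 2]{R2}. What we add is a choice of rotations, and of the order of resolution, for which the contact class can be followed through every cone.

\section{The link surgeries complex of an open book}
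\label{sec:complex}

Place the curves $\gamma_1,\dots,\gamma_n$ on successive pages of the open book $(S,id)$. They form a link $L_1\cup\dots\cup L_n$ in $-M_{S,id}$. We measure surgery coefficients in $-M_{S,id}$ against the page framing, so that $\epsilon_j$-surgery on $L_j$ inserts $D_{\gamma_j}^{\epsilon_j}$ into the monodromy. For $v\in\{-1,0,1\}^n$, let $Y_v$ be the result of surgery on this link, with the coefficient of $L_j$ given by the table
$$
\begin{array}{c|ccc}
 & v_j=-1 & v_j=0 & v_j=1\\ \hline
\epsilon_j=+1 & +1 & \infty & 0\\
\epsilon_j=-1 & 0 & \infty & -1
\end{array}
$$
Thus the $j$th twist is present when $v_j=-\epsilon_j$, is erased when $v_j=0$, and is replaced by a $0$-surgery when $v_j=\epsilon_j$.

Each row of the table is a cyclic rotation of $(\infty,0,1)$ or of $(\infty,-1,0)$, and so is a surgery triad \cite[Section 2]{OSdouble}. The link surgeries construction therefore applies to this family. Explicitly, we apply it to the cores of the filling tori in $Y_{(1,\dots,1)}$, framed by the slopes in the first column. Our indices $-1<0<1$ are then the indices $0<1<\infty$ of \cite{OSdouble}.

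Write $v\leq w$ if $v_j\leq w_j$ for all $j$, and let $e_j$ be the $j$th standard basis vector. A \emph{box} is a product of $n$ non-empty sets of consecutive integers in $\{-1,0,1\}$, called its \emph{sides}. Cobordism maps are always summed over $\mathrm{Spin}^c$ structures.

\begin{theorem}[{\cite[Section 4]{OSdouble}}]
\label{thm:surgery}
Counting holomorphic polygons in a multi-diagram for this family defines maps $\partial_{v,w}\colon\cf(Y_v)\to\cf(Y_w)$, for $v\leq w$, with the following properties.
\begin{enumerate}
\item The map $\partial_{v,v}$ is the Floer differential, and $\partial_{v,v+e_j}$ is a chain map inducing the map of the $2$-handle cobordism from $Y_v$ to $Y_{v+e_j}$.
\item For every box $B$, the sum of the $\partial_{v,w}$ with $v,w\in B$ is a differential on
$$X(B)=\bigoplus_{v\in B}\cf(Y_v).$$
\item If some side of $B$ is all of $\{-1,0,1\}$, then $X(B)$ is acyclic.
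\end{enumerate}
\end{theorem}

When the other sides of $B$ are single points, (3) is the chain-level surgery exact triangle. The general case follows by filtering by the sum of the other coordinates, as in the proof of \cite[Theorem 4.1]{OSdouble}.

\begin{definition}
Let $Q=\prod_{j=1}^n\{0,\epsilon_j\}$ and $C(S,\phi)=X(Q)$. The \emph{homological grading} of the summand $\cf(Y_v)$ is $v_1+\dots+v_n$. The summands of grading at least $q$ form a subcomplex $\F_q$, and $\kh(S,\phi)$ is the $E^2$ term of the spectral sequence $(E^r,d^r)$ of this filtration.
\end{definition}

This is the complex of \cite[Section 2]{BP}, with the same grading. The index $i\in\{0,1\}^n$ used there is given by $i_j=v_j$ if $\epsilon_j=1$ and $i_j=v_j+1$ if $\epsilon_j=-1$. The polygons counted in $X(Q)$ involve only the attaching curves for the coefficients $0$ and $\infty$, so it does not matter at which end of its row the coefficient $\epsilon_j$ has been placed.

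To define $\pt$, we need one standard computation.

\begin{proposition}[{\cite[Proposition 6.1]{OSdouble}}]
\label{prop:unknot}
If $Y\cong\#^l(S^1\times S^2)$, then $\hf(Y)$ is identified with $\wedge^*H_1(Y)$ as a module over $\wedge^*H_1(Y)$. If $Y'$ is obtained by $0$-surgery on an unknot in $Y$, then $H_1(Y')=H_1(Y)\oplus\langle\kappa\rangle$, where $\kappa$ generates the homology of the new $S^1\times S^2$ summand, and the cobordism map is $\omega\mapsto\omega\wedge\kappa$.
\end{proposition}

The manifold at the origin of $Q$ is $-M_{S,id}\cong\#^m(S^1\times S^2)$, where $m=b_1(S)$. The element $\pt(S,\phi)$ is the generator of
$$\wedge^mH_1(-M_{S,id})\subset\hf(-M_{S,id})\subset\bigoplus_{v\in Q}\hf(Y_v)=E^1.$$
We do not need to assume that it is $d^1$-closed, as this will follow from Theorem \ref{thm:cycle}.

\section{Contact classes and Dehn twists}
\label{sec:nat}

The contact class of an open book depends only on the supported contact structure. It vanishes for overtwisted structures and is non-zero for the standard structure on $S^3$ \cite[Theorems 1.3--1.5]{OScontact}; see also \cite{HT} for its functoriality. We will use the following naturality property.

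\begin{theorem}[{\cite[Theorem 4.2]{OScontact}}]
\label{thm:nat}
Consider an open book on $M$ with connected binding and pages of genus at least two. Let $\gamma$ be a simple closed curve in a page which is neither null-homotopic nor boundary-parallel in that page. Let $M'$ be the result of $(+1)$-surgery on $\gamma$ relative to the page framing, with the induced open book, whose monodromy has an additional left-handed twist around $\gamma$. Then the $2$-handle map $\hf(-M)\to\hf(-M')$ sends contact class to contact class.
\end{theorem}

Call $v$ a \emph{contact vertex} if $v_j\in\{0,-\epsilon_j\}$ for every $j$. In that case $Y_v=-M_{S,\phi_v}$, where $\phi_v$ is obtained from $\phi$ by erasing the twists with $v_j=0$. We put $c_v=c(S,\phi_v)\in\hf(Y_v)$.

\begin{lemma}
\label{lem:edge}
If $v$ and $w=v+e_j$ are contact vertices, then $(\partial_{v,w})_*(c_v)=c_w$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
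Let $\mu$ and $\lambda$ be the meridian and page longitude of $L_j$. The $j$th filling slope of $Y_v$ is $a=\mu+\lambda$ if $\epsilon_j=1$, and $a=\mu$ if $\epsilon_j=-1$. In both cases $\lambda$ is isotopic to the core of the filling torus, and the slope of $Y_w$ is $\pm(\lambda-a)$. Hence the $2$-handle is attached along the page curve $\lambda$, with framing $-1$ in $Y_v$, or equivalently $+1$ in $M_{S,\phi_v}$. This is the cobordism of Theorem \ref{thm:nat}.

It remains to arrange the hypotheses of that theorem on the page. A positive stabilization can be performed near an arc in a page not containing $\lambda$. It then stabilizes both open books at once, and changes neither the cobordism nor the two contact structures. Stabilize until the binding is connected, and then twice more so as to take the boundary sum of the page with a punctured torus $T$. Attaching $1$-handles is injective on $\pi_1$, so $\lambda$ stays homotopically non-trivial. In particular, the genus is positive before $T$ is added, and at least two afterwards. The component of the complement of $\lambda$ which contains the boundary also contains $T$, so $\lambda$ is not boundary-parallel.
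\end{proof}

The next fact is well known. We include a proof in the conventions of Proposition \ref{prop:unknot}.

\begin{lemma}
\label{lem:id}
In $\hf(-M_{S,id})$, we have $c(S,id)=\pt(S,\phi)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:id}]
View $S$ as a disk with $m$ bands, and let $\delta_k$ be a simple closed curve which runs once over the $k$th band and over no other. For $0\leq k\leq m$, put $\theta_k=D_{\delta_{k+1}}\cdots D_{\delta_m}$ and $Z_k=-M_{S,\theta_k}$. Since $(S,\theta_0)$ is an iterated positive stabilization of the disk, $Z_0=S^3$ and $c(S,\theta_0)=1$.

The co-core of the $k$th band is fixed by $\theta_k$, so it sweeps out a sphere in $Z_k$ meeting $\delta_k$ once. The meridian of $\delta_k$ therefore bounds a disk in the exterior of $\delta_k$. Now $Z_{k-1}$ is obtained by $(+1)$-surgery on $\delta_k$, and this meridian is a longitude of the core of the surgery torus. It follows that the cobordism from $Z_{k-1}$ to $Z_k$ is given by $0$-surgery on an unknot. Its map sends $c(S,\theta_{k-1})$ to $c(S,\theta_k)$, by Lemma \ref{lem:edge} applied to the word $\theta_0$. By Proposition \ref{prop:unknot} and induction, $c(S,\theta_k)$ generates $\wedge^kH_1(Z_k)$. The case $k=m$ is the lemma.
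\end{proof}

\section{A cycle representing both $\psi(S,\phi)$ and $c(S,\phi)$}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Renumber the link components, without moving them, so that $\epsilon_j=-1$ for $j\leq p$ and $\epsilon_j=1$ for $j>p$. For $0\leq k\leq n$, define a box and a contact vertex in it by
$$B_k=\prod_{j\leq k}\{0,\epsilon_j\}\times\prod_{j>k}\{-\epsilon_j\},\qquad
u_k=(0,\dots,0,-\epsilon_{k+1},\dots,-\epsilon_n).$$
The boxes $B_{k-1}$ and $B_k$ are disjoint, and their union is a box whose $k$th side is $\{-1,0,1\}$. In this union, $B_{k-1}$ is the face $v_k=1$ if $k\leq p$, and the face $v_k=-1$ if $k>p$. So $X(B_{k-1}\cup B_k)$ is the mapping cone of a chain map $X(B_k)\to X(B_{k-1})$ in the first case, and of a chain map $X(B_{k-1})\to X(B_k)$ in the second. These cones are acyclic by Theorem \ref{thm:surgery}, and we obtain quasi-isomorphisms
\begin{equation}
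\label{eqn:zigzag}
\cf(-M_{S,\phi})=X(B_0)\leftarrow\cdots\leftarrow X(B_p)\rightarrow\cdots\rightarrow X(B_n)=C(S,\phi).
\end{equation}
Together they induce the isomorphism of the theorem.

Say that a cycle in $X(B_k)$ is \emph{good} if it is supported on vertices $v\geq u_k$ and its component at $u_k$ represents $c_{u_k}$. We claim that every arrow $f\colon X(B_k)\to X(B_l)$ in \eqref{eqn:zigzag} takes good cycles to good cycles. Let $j=\max(k,l)$. For arrows in either direction, $u_l=u_k+e_j$, and the $j$th coordinate of $u_l$ is the least element of the $j$th side of $B_l$. If $y=\sum y_v$ is good, then the component of $f(y)$ at $w\in B_l$ is
$$\sum_{v\in B_k,\ u_k\leq v\leq w}\partial_{v,w}(y_v).$$
This sum is empty unless $w\geq u_k$, which for $w\in B_l$ forces $w\geq u_l$. For $w=u_l$, its only term is $\partial_{u_k,u_l}(y_{u_k})$, which represents $c_{u_l}$ by Lemma \ref{lem:edge}. The claim follows.

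The vertex $u_p$ is the greatest element of $B_p=\{-1,0\}^p\times\{-1\}^{n-p}$, so $\cf(Y_{u_p})$ is a subcomplex of $X(B_p)$. Any cycle in this subcomplex representing $c_{u_p}=c(S,\phi_+)$ is therefore good, and so are its images at the two ends of \eqref{eqn:zigzag}. The image on the left represents $c_{u_0}=c(S,\phi)$. The image $z$ on the right is supported on vertices $v\geq(0,\dots,0)$. All such vertices have positive grading except the origin, where the component of $z$ represents $c(S,id)$. By Lemma \ref{lem:id}, this is $\pt(S,\phi)$.
\end{proof}

Let $H=H_*(C(S,\phi))$, and let $\F_qH$ be the image of $H_*(\F_q)$ in $H$. The filtration is finite, so $E^\infty_q=\F_qH/\F_{q+1}H$. Like any cycle in $\F_0$, the cycle $z$ represents a $d^r$-closed element $\psi^r\in E^r_0$ for every $r$, and $\psi^{r+1}$ is the homology class of $\psi^r$. By Theorem \ref{thm:cycle},
$$\psi^1=\pt(S,\phi),\qquad \psi^2=\psi(S,\phi),\qquad \psi^\infty=[z]\bmod\F_1H.$$

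\begin{proof}[Proof of Theorem \ref{thm:tight}]
Since $d^r=0$ for $r\geq2$, we have $\psi^\infty=\psi^2\neq0$. Hence $[z]\neq0$, and so $c(S,\phi)\neq0$. The contact invariant of an overtwisted structure vanishes, so $\xi_{S,\phi}$ is tight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
Since $\psi^2=0$, we have $\psi^\infty=0$, and so $[z]\in\F_1H$. But $E^\infty_q$ is a subquotient of $E^2_q$, which is zero for $q>0$. Thus $\F_1H=0$, and $c(S,\phi)=0$.
\end{proof}

\begin{remark}
Collapse is used only to ensure that $\psi(S,\phi)$ is not killed by a higher differential. As $d^r$ raises the grading by $r$, it would be enough to assume instead that $\kh(S,\phi)$ vanishes in gradings at most $-2$. Some hypothesis is necessary, since there is an overtwisted open book with $\psi\neq0$ \cite[Subsection 7.2]{BP}.
\end{remark}

\begin{example}
Both kinds of arrow in \eqref{eqn:zigzag} can be seen when $S$ is an annulus with core $\gamma$ and $\phi=D_\gamma^{\pm1}$. For either sign, the vertices $-1,0,1$ give a short exact sequence
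$$0\to\hf(S^3)\to\hf(S^1\times S^2)\to\hf(S^3)\to0,$$
in which the first map sends $1$ to $\pt$. If $\phi=D_\gamma$, then $Q$ consists of the last two vertices. The class $c(S,\phi)=1$ lies at the first vertex and maps to $\pt$, whose class generates $\kh(S,\phi)$. If $\phi=D_\gamma^{-1}$, then $Q$ consists of the first two vertices, so $\pt$ is a boundary and $\psi(S,\phi)=0$. Now $c(S,\phi)$ is the image of $\pt$ at the last vertex, which is zero as well.
\end{example}

\end{document}
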